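\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Recovery Conditions for Combined\\ Fusion Frame Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal that occupies few subspaces of a fusion frame can be reconstructed from linear combinations of its components by mixed $\ell_1/\ell_2$ minimization. Boufounos, Kutyniok and Rauhut gave a sufficient condition under which, for a random signal, the probability of failure decays exponentially in the dimension of the subspaces. We replace this condition by an exact threshold. A convex program assigns a number $\gamma_*$ to the matrix, the fusion frame and the support. As the dimensions grow, failure becomes exponentially unlikely if $\gamma_*<1$, and success becomes exponentially unlikely if $\gamma_*>1$. The dimensions may be unequal, and under the earlier hypothesis we obtain the optimal exponent.

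We also show that $O(\theta_k\log(N\bar m))$ subgaussian measurements give the fusion restricted isometry property of order $k$. Here $N$ is the number of subspaces, $\bar m$ is their largest dimension, and $\theta_k$ is the largest upper frame bound of $k$ of them. Every matrix with this property has $\Omega(\theta_k)$ rows. For stable recovery of all $k$-sparse signals, $O((1+\lambda^2k\log 2k)\log(N\bar m))$ measurements suffice, where $\lambda$ is the coherence of the subspaces. This is optimal in $\lambda$ and $k$ up to the logarithms, and improves the bound $O((\log^2k+\lambda k)(\bar m+\log N))$ of Ayaz, Dirksen and Rauhut.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{ompressed} Sensing recovers a sparse vector from far fewer linear measurements than it has entries \cite{CRT,Don}. Fusion frames describe a signal by components that lie in prescribed, possibly overlapping, subspaces \cite{CKL}. Boufounos, Kutyniok and Rauhut \cite{BKR} joined the two subjects. In their model only a few components are nonzero, one observes linear combinations of the components, and one reconstructs by minimizing the sum of their norms.

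The main theorem of \cite{BKR} concerns a fixed measurement matrix and a random signal with fixed support. Under a condition on the matrix alone, it bounds the probability of failure by a quantity that is exponentially small in the common dimension of the subspaces. Our first contribution is to find the exact condition for this phenomenon. We identify a computable parameter, depending on both the matrix and the subspaces, whose position relative to $1$ decides between success and failure.

Our second contribution concerns the worst case. It was left open in \cite{BKR} to find a tight analysis of the fusion restricted isometry property (FRIP) that accounts for the geometry of the subspaces. Ayaz, Dirksen and Rauhut \cite{ADR} gave a bound that improves with incoherence but grows linearly in the dimension of the subspaces. They expected this growth to be suboptimal, and asked to close the gap between their sufficient and necessary conditions for recovery. We answer these questions up to logarithmic factors.

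Section~\ref{sec:back} collects definitions and tools. Section~\ref{sec:results} states the results and compares them with earlier work. The worst case results are proved in Section~\ref{sec:worst} and the threshold in Section~\ref{sec:prob}; these two sections are independent of each other. We end with the questions that remain.

\subsection{Motivation}
If the subspaces are mutually orthogonal, one measurement determines every signal. If they all coincide, the worst case is as hard as scalar sparse recovery. The fusion frames proposed in \cite{BKR} for music and for target recognition lie between these extremes. To design measurements for them, one needs to know how much the angles between the subspaces help, and whether large subspaces carry a cost.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. Also, $[N]=\{1,\dots,N\}$, the $e_r$ are the standard basis vectors, and logarithms are natural. The letter $C$ denotes a positive constant that may change from line to line and depends at most on the subgaussian parameter $\kappa$ defined below.

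\section{Background}\label{sec:back}

\subsection{Fusion Frames}
A fusion frame with unit weights is a family of nonzero subspaces $\cW_1,\dots,\cW_N$ that span $\RR^M$. We assume $N\ge2$; the spanning property will not be needed. Let $m_j=\dim\cW_j$, let the columns of $U_j\in\RR^{M\times m_j}$ be an orthonormal basis of $\cW_j$, and let $P_j=U_jU_j^T$. Put
\[
\bar m=\max_j m_j,\qquad \Lambda=\log(2N\bar m),\qquad
\lambda=\max_{i\ne j}\|P_iP_j\|,\qquad
\theta_k=\max_{|S|\le k}\Big\|\sum_{j\in S}P_j\Big\|,
\]
where $1\le k\le N$ throughout. The block form of Gershgorin's theorem gives $1\le\theta_k\le1+\lambda(k-1)$.

A signal $(U_jc_j)_{j=1}^N$ is identified with its coefficient vector $c=(c_j)_{j=1}^N$, $c_j\in\RR^{m_j}$. Its support is $\{j:c_j\ne0\}$, and it is $k$-sparse if the support has at most $k$ elements. We write $\|c\|_{2,1}=\sum_j\|c_j\|$.

\subsection{Probabilistic Tools}
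We call $A\in\RR^{n\times N}$ \emph{subgaussian} if the entries $u$ of $\sqrt nA$ are independent, have mean zero and variance one, and satisfy $\PP(|u|>t)\le2e^{-t^2/(2\kappa^2)}$ for $t>0$. We call $A$ \emph{Gaussian} if these entries are standard normal. We use four known facts, in which $g$ is a standard Gaussian vector or scalar.

(F1) For every closed set $\cG$ of positive measure \cite{Mau},
\[
\EE\exp\big(\dist(g,\cG)^2/4\big)\le1/\PP(g\in\cG).
\]

(F2) For fixed symmetric matrices $H,X_1,\dots,X_n$ \cite[Cor.~3.3 and Lemma~4.3]{Tro},
\[
\EE\tr\exp\Big(H+\sum_rg_rX_r\Big)\le\tr\exp\Big(H+\frac12\sum_rX_r^2\Big).
\]
Moreover, $\tr\exp$ is monotone for $\preceq$.

(F3) If $u$ is as above and $\psi:\RR\to\RR$ is convex, then $\EE\psi(u)\le\EE\psi(Cg)$; compare \cite[Lemma~4.6]{LT}. Indeed, for an independent copy $u'$ we have $\PP(|u-u'|>t)\le C_1\PP(C_1|g|>t)$ with some $C_1=C_1(\kappa)\ge1$. Let $\chi$ be an independent $\{0,1\}$-valued variable of mean $1/C_1$. Jensen's inequality and the monotonicity of $\psi(t)+\psi(-t)$ on $t\ge0$ give $\EE\psi(u)\le\EE\psi(C_1\chi(u-u'))\le\EE\psi(C_1^2g)$.

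(F4) Let $\zeta=(\zeta_i)_i$ have independent blocks, with $\zeta_i$ uniform on the sphere of radius $\sqrt{m_i}$ in $\RR^{m_i}$ and $m_i\ge2$. Every $1$-Lipschitz function $f$ satisfies $\operatorname{Var}f(\zeta)\le2$ and $\PP(f(\zeta)\le\EE f(\zeta)-t)\le e^{-t^2/4}$ for $t\ge0$. This is the tensorized consequence of the logarithmic Sobolev inequality on spheres \cite{MW}, \cite[Ch.~5]{Led}.

\section{Sparse Recovery of Fusion Frame Vectors}\label{sec:results}

\subsection{Measurement Model and Reconstruction}
Let $A=(a_{rj})\in\RR^{n\times N}$ have columns $a_j$. The $n$ measurements $\sum_ja_{rj}U_jc_j\in\RR^M$ form the vector
\[
y=\Phi c=\sum_{j=1}^N\Phi_jc_j,\qquad\Phi_j=a_j\otimes U_j .
\]
We write $A_S$, $\Phi_S$ and $c_S$ for the restrictions to the indices in $S$. We say that $c$ is \emph{recovered} if it is the unique solution of
\[
(P_1)\qquad\min_{c'}\|c'\|_{2,1}\quad\text{subject to}\quad\Phi c'=\Phi c .
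\]

\subsection{Worst Case Recovery Conditions}

\begin{definition}[\cite{BKR,ADR}]
The fusion restricted isometry constant $\delta_k$ is the maximum of $|\|\Phi c\|^2-1|$ over all $k$-sparse $c$ with $\|c\|=1$.
\end{definition}

For every fusion frame, the number of measurements needed for the FRIP is $\theta_k$, up to one logarithm.

\begin{theorem}\label{thm:rip}
Let $\delta,\varepsilon\in(0,1)$. If $A$ is subgaussian and
\[
n\ge C\delta^{-2}\big(\theta_k\log(2N\bar m)+\log(1/\varepsilon)\big),
\]
then $\delta_k\le\delta$ with probability at least $1-\varepsilon$. Conversely, every matrix $A$ with $\delta_k\le\delta$ has $n\ge\frac{1-\delta}{1+\delta}\theta_k$.
\end{theorem}

The value $\theta_k=1+\lambda(k-1)$ is attained by lines whose unit vectors have all inner products equal to $\lambda$. Hence the FRIP can require about $\lambda k$ measurements. Recovery requires only about $\lambda^2k$. To state this, let
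\[
\omega_k=1+\lambda^2k\Big(1+\frac{\log k}{\log(2+\lambda^2k)}\Big).
\]

\begin{theorem}\label{thm:rec}
Let $\varepsilon\in(0,1)$, let $A$ be subgaussian, and suppose that
\[
n\ge C\big(\min\{\theta_k,\omega_k\}\log(2N\bar m)+\log(1/\varepsilon)\big).
\]
With probability at least $1-\varepsilon$, the following holds for all $c$, $y$ and $\sigma$ with $\|\Phi c-y\|\le\sigma$. Every minimizer $\hat c$ of $\|c'\|_{2,1}$ subject to $\|\Phi c'-y\|\le\sigma$ satisfies
\[
\|\hat c-c\|\le8\sigma+k^{-1/2}\min_{|S|\le k}\|c_{S^c}\|_{2,1}.
\]
In particular, $(P_1)$ recovers all $k$-sparse signals.
\end{theorem}

The dependence on $\lambda^2k$ cannot be improved. Suppose that all $m_j$ equal $\bar m$, that $4$ divides $k$, and that $N\ge8k$. By \cite[Sec.~2.2]{ADR}, recovery of all $k$-sparse signals forces
\[
C\,nM\ge k\bar m+k\log(N/8k).
\]
If $M$ is a power of $4$, then $\RR^M$ has $M/2+1$ mutually unbiased bases \cite{CCKS}. These give $N=M(M/2+1)$ lines with $\lambda^2=1/M$, for which every matrix needs $Cn\ge\lambda^2k(1+\log(N/8k))$. For $k=M^{3/2}$, both this bound and that of Theorem~\ref{thm:rec} have order $\sqrt M\log M$, whereas the sufficient condition of \cite{ADR} has order $M\log M$. Tensoring the lines with $\RR^{\bar m}$ preserves $\lambda$, and shows that $Cn\ge\lambda^2k$ can be necessary in every subspace dimension.

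\subsection{Probability of Correct Recovery}\label{sec:probres}
Now let $A$ be an arbitrary fixed matrix, and fix $S\subset[N]$ with $|S|=k<N$. Let $c$ have support $S$, and assume that the directions $\xi_i=c_i/\|c_i\|$, $i\in S$, are independent and uniform on their unit spheres. The lengths $\|c_i\|$ are arbitrary, so the Gaussian model of \cite{BKR} is included. Put $m=\min_{i\in S}m_i$.

We assume that $\Phi_S$ is injective. For $m\ge2$ nothing is lost: otherwise $\xi=(\xi_i)_{i\in S}$ almost surely lies outside the range of $\Phi_S^T$, and recovery fails by Lemma~\ref{lem:dual} below.

\begin{definition}
Let $\Sigma$ be block diagonal with blocks $m_i^{-1/2}I_{m_i}$, $i\in S$, and let $\cL=\{L:\Phi_S^TL=\Sigma\}$. Define
\[
\gamma(L)=\max_{j\notin S}\|\Phi_j^TL\|_F,\qquad
\beta(L)=\sqrt m\max_{j\notin S}\|\Phi_j^TL\|,\qquad
\gamma_*=\min_{L\in\cL}\gamma(L),\qquad\beta_*=\min_{L\in\cL}\beta(L).
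\]
\end{definition}

Each minimum is that of a norm over a nonempty affine space, so it is attained. The number $\gamma_*$ is the value of a second-order cone program. If $\beta_*=0$, recovery is certain by Lemma~\ref{lem:dual}, and we exclude this case. Our main result is the following.

\begin{theorem}\label{thm:main}
In the setting above, the following hold.
\begin{itemize}
\item[(i)] If $\gamma_*<1$, then
\[
\PP(c\text{ is not recovered})\le(N-k)\exp\Big(-\frac{(1-\gamma_*^2)^3}{48(N-k)\beta_*^2}\,m\Big).
\]
\item[(ii)] If $\gamma_*>1$ and $m\ge2$, then
\[
\PP(c\text{ is a minimizer of }(P_1))\le2\exp\Big(-\frac{(\gamma_*-1)^2}{8\beta_*^2}\,m\Big).
\]
\item[(iii)] If $L\in\cL$ satisfies $\gamma(L)\le\gamma<1$ and $\beta(L)\le\beta$, then
\[
\PP(c\text{ is not recovered})\le(N-k)\exp\Big(-\frac{1-\gamma^2+\gamma^2\log\gamma^2}{2\beta^2}\,m\Big).
\]
\end{itemize}
\end{theorem}

A simple choice of $L$ gives an explicit bound.

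\begin{corollary}\label{cor:expl}
Suppose that $DA_S=I_k$, and let
\[
\alpha_f^2=\max_{j\notin S}\sum_{i\in S}(Da_j)_i^2\,\|P_iP_j\|^2 .
\]
Then $\gamma_*\le\alpha_f$ and $\beta_*\le\alpha_f$. If $\alpha_f<1$, then
\begin{equation}\label{eq:expl}
\PP(c\text{ is not recovered})\le(N-k)\exp\Big(-\frac m2\big(\alpha_f^{-2}-1-\log\alpha_f^{-2}\big)\Big).
\end{equation}
\end{corollary}

If $A_S$ is injective, the choice $D=A_S^\dagger$ gives $\alpha_f\le\lambda\alpha$, where
\[
\alpha=\max_{j\notin S}\|A_S^\dagger a_j\|.
\]
So $\beta_*\le\alpha$ for every fusion frame, whether or not $\alpha<1$. Consequently, fix such $A$ and $S$, and take any sequence of fusion frames with $m\to\infty$. \emph{The probability of recovery tends to one if $\limsup\gamma_*<1$ and to zero if $\liminf\gamma_*>1$, in both cases exponentially fast in $m$.}

\subsection{Relation with Previous Work}
The main theorem of \cite{BKR} treats equal dimensions, injective $A_S$ and $\alpha<1$. For $0<\delta<1-\alpha^2$, it bounds the failure probability by
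\begin{equation}\label{eq:bkr}
(N-k)\exp\Big(-\frac{(\sqrt{1-\delta}-\alpha)^2}{2\alpha^2\theta}m\Big)+ke^{-\delta^2m/4},
\qquad\theta=1+\max_{i\in S}\sum_{j\in S\setminus\{i\}}\|P_iP_j\| .
\end{equation}
The parameter $\theta$ can be as large as $k$. Corollary~\ref{cor:expl} needs only $\lambda\alpha<1$ and has no second term. Since $u^2-1-\log u^2\ge(u-1)^2$, its exponent is at least $\theta$ times the first exponent in \eqref{eq:bkr}. Theorem~\ref{thm:main} also covers $n<k$, where $A_S$ cannot be injective.

For joint sparsity, that is, $\cW_j=\RR^m$ for all $j$, the bound \eqref{eq:expl} with $D=A_S^\dagger$ is due to Eldar and Rauhut \cite{ER}. Section~\ref{sec:sharp} shows that its exponent is optimal in terms of $\alpha$, and that the exact threshold in this case comes from minimizing over all left inverses $D$. Bajwa, Duarte and Calderbank \cite{BDC} give sufficient conditions for block-sparse recovery with a random support. Sharp thresholds are known for unstructured Gaussian matrices $\Phi$ \cite{Sto}. We know of no earlier matching pair such as (i) and (ii) for an arbitrary fixed matrix. Optimizing over linear maps that produce dual certificates resembles the verifiable worst case conditions of Juditsky and Nemirovski \cite{JN}. Part (ii) says that, for random signals in large subspaces, nonlinear maps do no better.

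In the worst case, \cite{BKR} deduces the FRIP from the ordinary RIP, which takes $n\ge Ck\log(eN/k)$ regardless of the subspaces. The closest result to ours is that of \cite{ADR}, which gives the FRIP and stable recovery when
\[
n\ge C\max\big\{(\log^2k+\lambda k)(\bar m+\log N),\ \log(1/\varepsilon)\big\}.
\]
Theorem~\ref{thm:rip} replaces $\bar m$ by $\log\bar m$, and $\log^2k+\lambda k$ by $\theta_k$. Theorem~\ref{thm:rec} further replaces $\lambda k$ by $\lambda^2k$, at the cost of at most one logarithm. Flinth et al.\ \cite{FGREW} study more general operators with incoherent blocks. Their estimate, like the fusion coherence bound in \cite{BKR}, leads to a number of measurements quadratic in $\lambda k$.

For one fixed signal and a Bernoulli matrix, Ayaz \cite{Aya} obtains a support-dependent condition. In terms of $\lambda$ it reads $n\ge C(1+\lambda k)\log N\log(k\bar m)\log(1/\varepsilon)$; a version with $\log(Nk\bar m)$ in place of the first two logarithms is quoted in \cite{ADR}. Logarithmic dependence on $\bar m$ was thus known for a single support. The difficulty is that a union bound over supports costs a factor of order $k$.

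\section{Worst Case Analysis}\label{sec:worst}

We list the blocks of a signal in order of decreasing norm and expose the corresponding columns of $A$ one at a time. Each column is moved to the nearest vector that keeps a matrix potential under control. The corrected columns satisfy the desired estimate with certainty, so the union bound is needed only for the lengths of the corrections. The potential is the trace exponential of matrix concentration theory \cite{Tro}, weighted by a resolvent reminiscent of the barrier method \cite{BSS}.

\subsection{Sequential Correction of the Columns}
We append zeros to $U_j$ and $c_j$ so that $U_j\in\RR^{M\times\bar m}$ and $c_j\in\RR^{\bar m}$.

A \emph{path} of length $\ell$ is a sequence $(j_1,q_1,\dots,j_\ell,q_\ell)\in[N]^{2\ell}$ in which $j_1,\dots,j_\ell$ are distinct. The auxiliary indices $q_i$ will matter only in Section~\ref{sec:beyond}. A \emph{rule} assigns a nonrandom matrix in $\RR^{d\times\bar m}$ to each path of length $1,\dots,k$, where $d$ is fixed but arbitrary. Given a rule and a path of length $k$, let $Z_\ell$ be the matrix assigned to the initial segment of length $\ell$, and put
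\[
T_\ell=\sum_{i\le\ell}Z_iZ_i^T,\qquad K_\ell=(I+\eta T_\ell)^{-1},\qquad K_0=I .
\]
We call $\eta$ \emph{admissible} if $\eta>0$, or if $\eta<0$ and $|\eta|T_k\preceq\frac14I$ on all paths. Applying the resolvent identity twice gives
\begin{equation}\label{eq:res}
K_{\ell-1}-K_\ell=\eta K_\ell Z_\ell\big(I+\eta Z_\ell^TK_{\ell-1}Z_\ell\big)Z_\ell^TK_\ell .
\end{equation}
The middle factor is at least $I$ if $\eta>0$, and at least $\frac12I$ for every admissible $\eta$.

\begin{lemma}\label{lem:corr}
Fix a rule and an admissible $\eta$. Let $A$ be Gaussian, and suppose that $\nu=4\sqrt{\Lambda/n}\le1$. With probability at least $6/7$, for every path of length $k$ there are $b_1,\dots,b_k\in\RR^n$ such that
\begin{equation}\label{eq:close}
\big|\|b_\ell\|^2-1\big|\le\nu,\qquad\sum_{i\le\ell}\|a_{j_i}-b_i\|^2\le\ell\nu^2\qquad(\ell\le k),
\end{equation}
and such that all unit vectors $x=(x_1,\dots,x_k)\in(\RR^{\bar m})^k$ satisfy
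\begin{equation}\label{eq:pot}
\eta\Big(\Big\|\sum_\ell b_\ell\otimes K_k^{1/2}Z_\ell x_\ell\Big\|^2-\sum_\ell x_\ell^T\Delta_\ell x_\ell\Big)\le\frac{2\Lambda}n,
\end{equation}
where $\Delta_\ell=Z_\ell^T(\|b_\ell\|^2K_\ell+\eta K_\ell T_\ell K_\ell)Z_\ell$.
\end{lemma}

\begin{IEEEproof}
Fix a path. Let $E_\ell$ be the map $x\mapsto x_\ell$, and define
\[
F_\ell=\sum_{i\le\ell}(b_i\otimes Z_i)E_i,\qquad
H_\ell=n\eta\Big(F_\ell^T(I_n\otimes K_\ell)F_\ell-\sum_{i\le\ell}E_i^T\Delta_iE_i\Big).
\]
Thus $H_0$ is the zero matrix of size $k\bar m$. Suppose that $b_1,\dots,b_{\ell-1}$ have been chosen with $\|b_i\|^2\le2$, and try $b_\ell=g/\sqrt n$ for an independent standard Gaussian vector $g$. Abbreviate $F=F_{\ell-1}$, $E=E_\ell$, $Z=Z_\ell$ and $K=K_\ell$, and put $X_r=F^T(e_r\otimes KZ)E$. The terms quadratic in $g$ cancel, which leaves
\begin{equation}\label{eq:incr}
H_\ell=H_{\ell-1}+\sqrt n\,\eta\sum_{r=1}^ng_r(X_r+X_r^T)
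-n\eta F^T\big(I_n\otimes(K_{\ell-1}-K)\big)F-n\eta^2E^TZ^TKT_\ell KZE .
\end{equation}
Since $EF^T=0$, we have $X_r^2=0$. Using $EE^T=I$ and $FF^T=\sum_{i<\ell}b_ib_i^T\otimes Z_iZ_i^T$, we obtain
\[
\sum_r(X_r+X_r^T)^2=F^T(I_n\otimes KZZ^TK)F+E^TZ^TK\Big(\sum_{i<\ell}\|b_i\|^2Z_iZ_i^T\Big)KZE .
\]
After multiplication by $n\eta^2/2$, these two terms are bounded by the two terms subtracted in \eqref{eq:incr}. For the first this follows from \eqref{eq:res}, and for the second from $\|b_i\|^2\le2$. Hence (F2) gives $\EE_g\tr e^{H_\ell}\le\tr e^{H_{\ell-1}}$.

Let $\cG_\ell$ be the compact set of all $b_\ell\in\RR^n$ for which
\[
\big|\|b_\ell\|^2-1\big|\le\nu\quad\text{and}\quad\tr e^{H_\ell}\le(1+1/k)\tr e^{H_{\ell-1}}.
\]
By Markov's inequality, $g/\sqrt n$ satisfies the second condition with probability at least $1/(k+1)\ge1/(2k)$. By the chi-square tail bound, it violates the first with probability at most $2e^{-n\nu^2/8}=2e^{-2\Lambda}\le1/(4k)$. So $\PP(g/\sqrt n\in\cG_\ell)\ge1/(4k)$.

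Now let $b_\ell$ be the point of $\cG_\ell$ nearest to $a_{j_\ell}$, with ties broken lexicographically. After $k$ steps, $\tr e^{H_k}\le ek\bar m\le e^{2\Lambda}$. Therefore $H_k\preceq2\Lambda I$, which is \eqref{eq:pot}.

It remains to bound the corrections. The set $\cG_\ell$ depends only on the initial segment of length $\ell$ and on $a_{j_1},\dots,a_{j_{\ell-1}}$. In particular, it is independent of $a_{j_\ell}$. Successive conditioning and (F1) give, for each path of length $\ell$,
\[
\EE\exp\Big(\frac n4\sum_{i\le\ell}\|a_{j_i}-b_i\|^2\Big)\le(4k)^\ell .
\]
There are at most $N^{2\ell}$ such paths. Hence the second inequality in \eqref{eq:close} fails for some path and some $\ell$ with probability at most $\sum_{\ell\ge1}(4kN^2e^{-4\Lambda})^\ell\le\sum_{\ell\ge1}8^{-\ell}=1/7$.
\end{IEEEproof}

We next undo the corrections and pass to subgaussian matrices. Call $x\in(\RR^{\bar m})^k$ \emph{ordered} if $\|x\|=1$ and $\|x_1\|\ge\dots\ge\|x_k\|$.

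\begin{proposition}\label{prop:core}
Let $A$ be subgaussian and $\Lambda\le p\le n/16$. Fix a rule whose matrices have norm at most $z\le1$. Each of the following estimates holds with probability at least $1-e^{-p}$, simultaneously for all paths of length $k$ and all ordered $x$.
\begin{itemize}
\item[(a)] If $T_k\preceq\vartheta I$ on all paths, where $1\le\vartheta\le n/(16\Lambda)$, then
\[
\bigg|\Big\|\sum_\ell a_{j_\ell}\otimes Z_\ell x_\ell\Big\|^2-\sum_\ell\|Z_\ell x_\ell\|^2\bigg|\le C\sqrt{\frac{\vartheta\Lambda+p}n}.
\]
\item[(b)] For fixed $\eta>0$, with no assumption on $T_k$,
\[
\Big\|\sum_\ell a_{j_\ell}\otimes K_k^{1/2}Z_\ell x_\ell\Big\|\le C\Big(z+\sqrt{\frac\Lambda{\eta n}}\Big).
\]
\end{itemize}
\end{proposition}

\begin{IEEEproof}
Let $f_a(A)$ and $f_b(A)$ be the suprema of the two left-hand sides.

\emph{Step 1: Gaussian matrices, constant probability.}
On the event of Lemma~\ref{lem:corr}, every matrix $\Omega$ and every ordered $x$ satisfy
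\begin{equation}\label{eq:undo}
\Big\|\sum_\ell(a_{j_\ell}-b_\ell)\otimes\Omega Z_\ell x_\ell\Big\|^2
\le\|\Omega T_k\Omega^T\|\sum_\ell\|a_{j_\ell}-b_\ell\|^2\|x_\ell\|^2\le\nu^2\|\Omega T_k\Omega^T\| .
\end{equation}
For the first inequality, apply the norm of the matrix $(\Omega Z_1\ \cdots\ \Omega Z_k)$ in each of the $n$ coordinates. The second follows from \eqref{eq:close} by summation by parts, because $\|x_\ell\|$ is nonincreasing.

For (b), note that $\Delta_\ell\preceq3z^2I$ and $K_k^{1/2}T_kK_k^{1/2}\preceq\eta^{-1}I$. Thus \eqref{eq:pot} and \eqref{eq:undo} give
\begin{equation}\label{eq:gb}
f_b\le2z+6\sqrt{\Lambda/(\eta n)}
\end{equation}
with probability at least $6/7$.

For (a), put $\rho=\sqrt{\vartheta\Lambda/n}\le1/4$. Apply the lemma with both values $\eta=\pm\rho/\vartheta$, obtaining vectors $b_\ell^\pm$. In both cases $\|K_\ell-I\|\le2\rho$ and $\nu\le4\rho$, so $\|\Delta_\ell-Z_\ell^TZ_\ell\|\le C\rho$. Also $2\Lambda/(n|\eta|)=2\rho$. Write $v=\sum_\ell\|Z_\ell x_\ell\|^2\le1$ and $u_\pm=\|\sum_\ell b_\ell^\pm\otimes Z_\ell x_\ell\|$. Then \eqref{eq:pot} gives
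\[
u_+^2\le v+C\rho,\qquad u_-^2\ge v-C\rho .
\]
By \eqref{eq:undo} with $\Omega=I$, the number $\|\sum_\ell a_{j_\ell}\otimes Z_\ell x_\ell\|$ is within $\nu\sqrt\vartheta=4\rho$ of both $u_+$ and $u_-$. Hence
\begin{equation}\label{eq:ga}
f_a\le C\rho
\end{equation}
with probability at least $5/7$.

\emph{Step 2: Gaussian moments.}
The two suprema have the form $f_a(A)=\sup_X|\|AX\|_F^2-\|X\|_F^2|$ and $f_b(A)=\sup_X\|AX\|_F$. In each case $X$ ranges over a nonrandom set of $N\times d$ matrices with $\|X\|_F\le z$. Let $G$ be Gaussian, and let $r$ be its Frobenius distance from the closed set of matrices satisfying \eqref{eq:ga}, respectively \eqref{eq:gb}. By (F1), $\EE e^{nr^2/4}\le2$, so $\|r\|_{L^{2p}}\le C\sqrt{p/n}$. We have $f_a(G)\le C(\rho+r+r^2)$, and $f_b(G)$ exceeds the bound \eqref{eq:gb} by at most $zr$. As $p\le n$, it follows that
\begin{equation}\label{eq:mom}
\|f_a(G)\|_{L^p}\le C\big(\rho+\sqrt{p/n}\big),\qquad
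\|f_b(G)\|_{L^p}\le C\big(z+\sqrt{\Lambda/(\eta n)}\big).
\end{equation}

\emph{Step 3: Subgaussian matrices.}
The function $f_b^p$ is convex and homogeneous. Applying (F3) to one entry at a time gives $\|f_b(A)\|_{L^p}\le C\|f_b(G)\|_{L^p}$. For $f_a$, let $X^i$ denote the rows of $X$, and put
\[
f_o(A)=\sup_X\Big|\sum_{i\ne j}\langle a_i,a_j\rangle\langle X^i,X^j\rangle\Big| .
\]
The sum is affine in each single entry of $A$, so (F3) also gives $\|f_o(A)\|_{L^p}\le C\|f_o(G)\|_{L^p}$. Furthermore, $|f_a(A)-f_o(A)|\le\max_j|\|a_j\|^2-1|$. By Bernstein's inequality and $\log N\le p\le n$, this maximum has $L^p$ norm at most $C\sqrt{p/n}$, both for $A$ and for $G$. So \eqref{eq:mom} holds with $A$ in place of $G$. Both claims now follow from $\PP(f>e\|f\|_{L^p})\le e^{-p}$.
\end{IEEEproof}

\subsection{Fusion Restricted Isometry Property}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rip}]
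For a $k$-sparse unit vector $c$, choose distinct indices $j_1,\dots,j_k$ covering its support such that $x_\ell=c_{j_\ell}$ is ordered. Then $\Phi c=\sum_\ell a_{j_\ell}\otimes U_{j_\ell}x_\ell$. The first claim is Proposition~\ref{prop:core}(a) for the rule $Z_\ell=U_{j_\ell}$, with $\vartheta=\theta_k$ and $p=\Lambda+\log(1/\varepsilon)$.

Conversely, let $\delta_k\le\delta$ and $|S|\le k$. Then $\|a_j\|^2\ge1-\delta$ for all $j$, and $\sum_{j\in S}a_ja_j^T\otimes P_j=\Phi_S\Phi_S^T\preceq(1+\delta)I$. Summing the $n$ diagonal blocks gives $(1-\delta)\sum_{j\in S}P_j\preceq n(1+\delta)I$.
\end{IEEEproof}

\subsection{Recovery Beyond the Restricted Isometry Property}\label{sec:beyond}
Recovery needs only the lower half of the FRIP. To prove it, we damp the directions in $\RR^M$ that many active subspaces share. The damping depends on the whole support, so it is not given by a rule. We overcome this by using the auxiliary indices as random samples of the support.

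\begin{lemma}\label{lem:lower}
Let $A$ be subgaussian, $p\ge\Lambda$ and $n\ge C(\omega_k\Lambda+p)$. With probability at least $1-2e^{-p}$, all $k$-sparse $c$ satisfy $\|\Phi c\|\ge\frac12\|c\|$.
\end{lemma}

\begin{IEEEproof}
Let $\tau\in(0,1/2]$ be a constant to be chosen, and set
\[
\eta=\tau/\omega_k,\qquad B=\lceil2+\lambda^2k\rceil,\qquad J=1+\lfloor\log k/\log B\rfloor .
\]
The sets $\mathcal I_s=\{\ell\in[k]:B^s\le\ell<B^{s+1}\}$, $0\le s<J$, partition $[k]$. Since $1+\lambda^2kJ\le\omega_k$ and $B\le3\omega_k$,
\begin{equation}\label{eq:par}
\eta(1+\lambda^2kJ)\le\tau,\qquad\tau B\le1/\eta .
\end{equation}
Represent a $k$-sparse unit vector $c$ by $j_1,\dots,j_k$ and an ordered $x$, as in the preceding proof.

\emph{Step 1: The main term.}
Put $R_\ell=(I+\eta\sum_{i\le\ell}P_{j_i})^{-1}$ and $V_\ell=R_\ell U_{j_\ell}$. The matrices $V_\ell$ form a rule with $\|V_\ell\|\le1$. Identity \eqref{eq:res}, applied to the matrices $U_{j_\ell}$, gives
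\begin{equation}\label{eq:bessel}
\sum_\ell V_\ell V_\ell^T\preceq\eta^{-1}\sum_\ell(R_{\ell-1}-R_\ell)\preceq\eta^{-1}I .
\end{equation}
From $(t/(1+t))^2\le t$ for $t\ge0$, we get
\begin{equation}\label{eq:damp}
(I-R_\ell)^2\preceq\eta\sum_{i\le\ell}P_{j_i},\qquad\|(I-R_\ell)U_{j_\ell}\|^2\le\eta(1+\lambda^2k)\le\tau .
\end{equation}
Thus $\|V_\ell x_\ell\|\ge(1-\sqrt\tau)\|x_\ell\|$. By Proposition~\ref{prop:core}(a), with probability at least $1-e^{-p}$, all such $c$ satisfy
\begin{equation}\label{eq:mainterm}
\Big\|\sum_\ell a_{j_\ell}\otimes V_\ell x_\ell\Big\|^2\ge(1-\sqrt\tau)^2-C\sqrt{(\Lambda/\eta+p)/n}.
\end{equation}
For $u\in(\RR^{\bar m})^k$ define $\cD u=\sum_\ell(R_\ell-R_k)U_{j_\ell}u_\ell$, and for $r\in[n]$ let $u^{(r)}=(a_{rj_\ell}x_\ell)_{\ell\le k}$. Since $\|R_k\|\le1$,
\begin{equation}\label{eq:split}
\|\Phi c\|\ge\|(I_n\otimes R_k)\Phi c\|\ge\Big\|\sum_\ell a_{j_\ell}\otimes V_\ell x_\ell\Big\|-\Big(\sum_r\|\cD u^{(r)}\|^2\Big)^{1/2}.
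\end{equation}

\emph{Step 2: A majorant for $\cD^T\cD$.}
By \eqref{eq:bessel} and $t/(1+\eta t)^2\le1/(4\eta)$, we have $\|\cD\|\le\frac32\eta^{-1/2}$. Hence $\cD^T\cD\preceq3\eta^{-1}I$.

For a second bound, define for $q\in[N]$
\[
Q_{s,q}u=\sum_{\ell\in\mathcal I_s,\ j_\ell\ne q}P_qU_{j_\ell}u_\ell,\qquad\text{so that}\quad\|Q_{s,q}\|^2\le\lambda^2B^{s+1}.
\]
Define positive semidefinite matrices $Y_\circ$ and $Y$ by
\[
u^TY_\circ u=\eta\|u\|^2+\Big\|\sum_\ell(I-R_\ell)U_{j_\ell}u_\ell\Big\|^2,\qquad
Y=Y_\circ+\eta J\sum_{s<J}\sum_{i=1}^kQ_{s,j_i}^TQ_{s,j_i}.
\]
With $v=\sum_\ell U_{j_\ell}u_\ell$, we have
\[
\cD u=(I-R_k)v-\sum_\ell(I-R_\ell)U_{j_\ell}u_\ell,\qquad P_{j_i}v=U_{j_i}u_i+\sum_sQ_{s,j_i}u .
\]
By \eqref{eq:damp} and the Cauchy--Schwarz inequality in $s$,
\[
\|(I-R_k)v\|\le\Big(\eta\sum_i\|P_{j_i}v\|^2\Big)^{1/2}\le\sqrt\eta\,\|u\|+\Big(\eta J\sum_{s,i}\|Q_{s,j_i}u\|^2\Big)^{1/2}.
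\]
Therefore $\cD^T\cD\preceq3Y$.

To combine the two bounds, let $\varphi(t)=t/(1+\eta t)$, and split $u=u'+u''$ with $u'=(I+\eta Y)^{-1}u$. Then
\begin{equation}\label{eq:maj}
\|\cD u\|^2\le6\big(u'^TYu'+\eta^{-1}\|u''\|^2\big)=6\,u^T\varphi(Y)u .
\end{equation}

\emph{Step 3: Sampling the support.}
For $q_1,\dots,q_k\in[N]$, put
\[
\hat Y=Y_\circ+\sum_{s<J}\sum_{t=1}^{B^s}Y_{s,t},\qquad Y_{s,t}=\eta JkB^{-s}\,Q_{s,q_t}^TQ_{s,q_t}.
\]
Let $\EE_q$ denote the average over $q_1,\dots,q_k$ drawn independently and uniformly from $\{j_1,\dots,j_k\}$. Then $\EE_q\hat Y=Y$, and $\|Y_{s,t}\|\le\eta Jk\lambda^2B\le1/\eta$ by \eqref{eq:par}. Terms with different $s$ act on disjoint sets of coordinates, and terms with different $t$ are independent. Consequently,
\[
\EE_q(\hat Y-Y)^2\preceq\sum_{s,t}\EE_qY_{s,t}^2\preceq\eta^{-1}Y,
\qquad\text{so}\quad\EE_q(\hat Y+\eta\hat Y^2)\preceq2(Y+\eta Y^2).
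\]
Diagonalizing $\hat Y$ and completing the square shows that
\[
u^T\varphi(\hat Y)u\ge2w^T\hat Yu-w^T(\hat Y+\eta\hat Y^2)w\qquad\text{for all }u,w.
\]
Take $w=\frac12(I+\eta Y)^{-1}u$ and average. This gives $\EE_q\varphi(\hat Y)\succeq\frac12\varphi(Y)$, and with \eqref{eq:maj},
\begin{equation}\label{eq:dom}
\cD^T\cD\preceq12\,\EE_q\varphi(\hat Y).
\end{equation}

\emph{Step 4: The sampled matrix comes from a rule.}
For $\ell\in\mathcal I_s$, define a map $Z_\ell$ from $\RR^{\bar m}$ into
\[
\RR^{k\bar m}\oplus\RR^M\oplus\bigoplus_{s'<J,\ t\le B^{s'}}\RR^M
\]
as follows. Its first component is $\sqrt\eta\,e_\ell\otimes I_{\bar m}$, and its second is $(I-R_\ell)U_{j_\ell}$. For each $t\le B^s$ with $q_t\ne j_\ell$, its component $(s,t)$ is $(\eta JkB^{-s})^{1/2}P_{q_t}U_{j_\ell}$. All other components are zero.

Since $B^s\le\ell$, the matrix $Z_\ell$ depends only on $(j_1,q_1,\dots,j_\ell,q_\ell)$, so this is a rule. On every path, $\|Z_\ell\|^2\le\eta+\tau+\eta Jk\lambda^2\le2\tau$. The matrix $\mathcal Z=(Z_1\ \cdots\ Z_k)$ satisfies $\mathcal Z^T\mathcal Z=\hat Y$. Hence $\varphi(\hat Y)=\mathcal Z^TK_k\mathcal Z$, where $K_k=(I+\eta\mathcal Z\mathcal Z^T)^{-1}$. By Proposition~\ref{prop:core}(b), with probability at least $1-e^{-p}$,
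\[
\sum_r(u^{(r)})^T\varphi(\hat Y)u^{(r)}=\Big\|\sum_\ell a_{j_\ell}\otimes K_k^{1/2}Z_\ell x_\ell\Big\|^2\le C\Big(\tau+\frac\Lambda{\eta n}\Big)
\]
for all paths and all ordered $x$. On this event we may average over $q_1,\dots,q_k$. By \eqref{eq:dom},
\begin{equation}\label{eq:err}
\sum_r\|\cD u^{(r)}\|^2\le C\Big(\tau+\frac{\omega_k\Lambda}{\tau n}\Big).
\end{equation}

The constants in \eqref{eq:mainterm} and \eqref{eq:err} do not depend on $\tau$. Choose first $\tau$ small and then the constant in the lemma large. Then the hypotheses of Proposition~\ref{prop:core} hold, the right side of \eqref{eq:mainterm} is at least $9/16$, and that of \eqref{eq:err} is at most $1/16$. Now \eqref{eq:split} gives $\|\Phi c\|\ge1/2$.
\end{IEEEproof}

The passage from a lower bound to recovery is the block version of an argument of Oliveira \cite{Oli} and of Lecu\'e and Mendelson \cite{LM}, based on Maurey's empirical method.

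\begin{IEEEproof}[Proof of Theorem~\ref{thm:rec}]
Let $s=128k+1$ and $s'=\min\{s,N\}$. Then $\theta_{s'}\le129\theta_k$ and $\omega_{s'}\le C\omega_k$. Apply Theorem~\ref{thm:rip} or Lemma~\ref{lem:lower} at order $s'$, and Bernstein's inequality to the columns of $A$. With probability at least $1-\varepsilon$, we have $\|a_j\|^2\le2$ for all $j$, and the quadratic form of $Q=\Phi^T\Phi-\frac14I$ is nonnegative on $s$-sparse vectors.

Given $v\ne0$, let $w$ be the random vector which, with probability $\|v_j\|/\|v\|_{2,1}$, has $\|v\|_{2,1}v_j/\|v_j\|$ in block $j$ and zeros elsewhere. Then $\EE w=v$ and $w^TQw\le2\|v\|_{2,1}^2$. The mean $\bar w$ of $s$ independent copies is $s$-sparse, so
\[
0\le s\,\EE\,\bar w^TQ\bar w\le(s-1)v^TQv+2\|v\|_{2,1}^2 .
\]
It follows that $\|v\|\le2\|\Phi v\|+\|v\|_{2,1}/(4\sqrt k)$ for all $v$. Take $v=\hat c-c$ and $|S|\le k$. Then $\|\Phi v\|\le2\sigma$, and $\|\hat c\|_{2,1}\le\|c\|_{2,1}$ implies
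\[
\|v\|_{2,1}\le2\|v_S\|_{2,1}+2\|c_{S^c}\|_{2,1}\le2\sqrt k\,\|v\|+2\|c_{S^c}\|_{2,1}.
\]
Substituting and rearranging proves the theorem.
\end{IEEEproof}

\section{Probabilistic Analysis}\label{sec:prob}

\subsection{General Recovery Condition}
We return to the setting of Section~\ref{sec:probres}, without zero padding. The starting point is the standard dual certificate criterion; see \cite{Fuc,ER,BKR} for versions of it.

\begin{lemma}\label{lem:dual}
If $c$ is a minimizer of $(P_1)$, there is a vector $h$ with $\Phi_S^Th=\xi$ and $\|\Phi_j^Th\|\le1$ for all $j\notin S$. If such an $h$ exists with strict inequalities and $\Phi_S$ is injective, then $c$ is recovered.
\end{lemma}

\begin{IEEEproof}
The first statement is the optimality condition that the subdifferential of $\|\cdot\|_{2,1}$ at $c$ meets the range of $\Phi^T$. For the second, let $\Phi c'=\Phi c$. Then $\|c\|_{2,1}=\langle\Phi^Th,c\rangle=\langle\Phi^Th,c'\rangle\le\|c'\|_{2,1}$. Equality forces $c'$ to vanish outside $S$, and then $c'=c$ by injectivity.
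\end{IEEEproof}

Put $\zeta_i=\sqrt{m_i}\,\xi_i$, so that $\xi=\Sigma\zeta$ and $\EE\zeta\zeta^T=I$. For $L\in\cL$, the vector $h=L\zeta$ satisfies $\Phi_S^Th=\xi$. Hence
\begin{equation}\label{eq:union}
\PP(c\text{ is not recovered})\le\sum_{j\notin S}\PP\big(\|\Phi_j^TL\zeta\|\ge1\big).
\end{equation}

\subsection{Recovery Below the Threshold}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(iii)]
A coordinate of $\zeta_i$ is symmetric, and its moment of order $2p$ is
\[
\frac{(2p-1)!!\;m_i^p}{m_i(m_i+2)\cdots(m_i+2p-2)}\le(2p-1)!! .
\]
By rotation invariance and independence, $\EE e^{\langle v,\zeta\rangle}\le e^{\|v\|^2/2}$ for all $v$.

Fix $j\notin S$, and put $X=\Phi_j^TL$ and $b=\beta^2/m$. The eigenvalues $\mu_r$ of $XX^T$ lie in $[0,b]$ and have sum at most $\gamma^2$. We linearize with an independent Gaussian vector, as in \cite{HKZ}. For $0<t<1/b$,
\[
\EE e^{t\|X\zeta\|^2/2}=\EE e^{\sqrt t\langle X^Tg,\zeta\rangle}\le\EE e^{t\|X^Tg\|^2/2}
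=\prod_r(1-t\mu_r)^{-1/2}\le(1-tb)^{-\gamma^2/(2b)}.
\]
The last step uses the convexity of $\mu\mapsto-\log(1-t\mu)$ on $[0,b]$. Markov's inequality with $t=(1-\gamma^2)/b$ gives
\[
\PP(\|X\zeta\|\ge1)\le\exp\Big(-\frac{1-\gamma^2+\gamma^2\log\gamma^2}{2b}\Big).
\]
Now apply \eqref{eq:union}.
\end{IEEEproof}

A minimizer of $\gamma(L)$ may have large $\beta(L)$. We repair it on a subspace of small dimension.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(i)]
Choose $L_1,L_0\in\cL$ with $\gamma(L_1)=\gamma_*$ and $\beta(L_0)=\beta_*$, and define $\tau>0$ by
\[
\tau^2=\frac{2(N-k)\beta_*^2}{m(1-\gamma_*^2)}.
\]
Consider the right singular vectors of the matrices $\Phi_j^TL_1$, $j\notin S$, whose singular values exceed $\tau$. Let $\Pi$ be the orthogonal projection onto their span. Each of these matrices has Frobenius norm less than $1$, so $\Pi$ has rank at most $(N-k)/\tau^2$. Also $\|\Phi_j^TL_1(I-\Pi)\|\le\tau$ for $j\notin S$. The matrix $L=L_1(I-\Pi)+L_0\Pi$ belongs to $\cL$, and
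\[
\gamma(L)^2\le\gamma_*^2+\frac{\beta_*^2}m\cdot\frac{N-k}{\tau^2}=\frac{1+\gamma_*^2}2,\qquad
\beta(L)^2\le m\tau^2+\beta_*^2\le\frac{3(N-k)\beta_*^2}{1-\gamma_*^2}.
\]
The claim follows from (iii) and the inequality $1-t+t\log t\ge(1-t)^2/2$ for $0<t\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:expl}]
Let $d_i^T$, $i\in S$, be the rows of $D$, and define $Lz=\sum_{i\in S}m_i^{-1/2}d_i\otimes U_iz_i$. For every $j$,
\[
\Phi_j^TLz=\sum_{i\in S}m_i^{-1/2}(Da_j)_i\,U_j^TU_iz_i .
\]
Taking $j\in S$ shows that $L\in\cL$. Since $\|U_j^TU_i\|=\|P_iP_j\|$ and $\|U_j^TU_i\|_F^2\le m_i\|P_iP_j\|^2$, both $\gamma(L)$ and $\beta(L)$ are at most $\alpha_f$. Apply (iii) with $\gamma=\beta=\alpha_f$.
\end{IEEEproof}

\subsection{Failure Above the Threshold}
Here we must exclude all certificates, including those that depend nonlinearly on $\xi$. A single weighted average of the constraints suffices.

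\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(ii)]
The function $\sum_{j\notin S}w_j\|\Phi_j^TL\|_F^2$ is convex and continuous in $L\in\cL$. It is linear in $w$, which ranges over the compact probability simplex. By the minimax theorem, there is a probability vector $w$ such that $W=\sum_{j\notin S}w_j\Phi_j\Phi_j^T$ satisfies
\begin{equation}\label{eq:minimax}
\tr(L^TWL)\ge\gamma_*^2\qquad\text{for all }L\in\cL .
\end{equation}
For each $z$, the minimum of $h^TWh$ subject to $\Phi_S^Th=\Sigma z$ is attained. A feasible $h$ is a minimizer exactly when $Wh$ lies in the range of $\Phi_S$. These conditions are linear in $(z,h)$. Choosing minimizers on a basis and extending linearly therefore gives $L_w\in\cL$ such that $L_wz$ is a minimizer for every $z$.

Put $f(z)=\|W^{1/2}L_wz\|$. By \eqref{eq:minimax}, $\EE f(\zeta)^2\ge\gamma_*^2$. If $\beta(L_0)=\beta_*$, minimality gives
\[
f(z)\le\|W^{1/2}L_0z\|\le\beta_*\|z\|/\sqrt m .
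\]
So the seminorm $f$ is Lipschitz with constant $\beta_*/\sqrt m$. The variance bound in (F4) yields $\EE f(\zeta)\ge\gamma_*-\sqrt2\beta_*/\sqrt m$.

If $c$ is a minimizer of $(P_1)$, the vector $h$ from Lemma~\ref{lem:dual} shows that $f(\zeta)^2\le h^TWh\le1$. Put $u=(\gamma_*-1)\sqrt m/\beta_*$. The tail bound in (F4) gives
\[
\PP(f(\zeta)\le1)\le\exp\big(-\tfrac14\max\{u-\sqrt2,0\}^2\big)\le e^{1/2}e^{-u^2/8},
\]
because $\max\{u-\sqrt2,0\}^2\ge u^2/2-2$.
\end{IEEEproof}

\subsection{Joint Sparsity and Optimality of the Exponent}\label{sec:sharp}
Let $\cW_j=\RR^m$ for all $j$. Then the threshold parameter does not depend on $m$:
\begin{equation}\label{eq:joint}
\gamma_*=\min_{DA_S=I}\ \max_{j\notin S}\|Da_j\| .
\end{equation}
Corollary~\ref{cor:expl} gives one inequality. For the other, write $L\in\cL$ as $\sum_{u,v=1}^mL_{uv}\otimes e_ue_v^T$ with $L_{uv}\in\RR^{n\times k}$. Then $D=m^{-1/2}\sum_uL_{uu}^T$ satisfies $DA_S=I$, and
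\[
\|Da_j\|^2\le\sum_u\|L_{uu}^Ta_j\|^2\le\|\Phi_j^TL\|_F^2 .
\]
This proves \eqref{eq:joint}. Thus, if $\gamma_*<1$, the bound \eqref{eq:expl} holds with $\alpha_f=\gamma_*$. If $\gamma_*>1$ and $m\ge2$, then, since $\beta_*\le\gamma_*$, the probability of recovery is at most $2\exp(-m(1-1/\gamma_*)^2/8)$. For joint sparsity the transition therefore appears as soon as $m$ is large compared with $\log N$.

Finally, fix $\alpha\in(0,1)$ and take $n=k+1$, $N=k+2$ and $S=[k]$. Let $a_i=e_i$ for $i\le k$, and let the last two columns be
\[
a_\pm=\alpha k^{-1/2}(e_1+\dots+e_k)\pm\sqrt{1-\alpha^2}\,e_{k+1}.
\]
All columns have unit norm, and $\|A_S^\dagger a_\pm\|=\alpha$. Averaging the two constraints in Lemma~\ref{lem:dual} shows that recovery fails whenever $\alpha k^{-1/2}\|\sum_i\xi_i\|>1$. By the central limit theorem, the probability of this event tends to $\PP(\chi_m^2>m/\alpha^2)$ as $k\to\infty$. By Cram\'er's theorem, this limit is
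\[
\exp\Big(-\frac m2\big(\alpha^{-2}-1-\log\alpha^{-2}\big)+o(m)\Big).
\]
Since $N-k=2$ here, no bound of the form $(N-k)e^{-mF(\alpha)}$ can hold with a larger exponent than that in \eqref{eq:expl}.

\section{Conclusions and Discussion}
For random signals in large subspaces, mixed $\ell_1/\ell_2$ minimization succeeds or fails according to whether $\gamma_*$ is below or above one. For arbitrary signals, the fusion restricted isometry property is governed by $\theta_k$. Recovery itself is possible from about $1+\lambda^2k$ measurements, up to logarithms. In both worst case results the dimension of the subspaces enters only through its logarithm.

Several points remain open. Theorem~\ref{thm:main} says nothing at $\gamma_*=1$, and we have not determined the best dependence on $N-k$ in the exponent of part (i). The upper and lower bounds in Theorem~\ref{thm:rip} differ by a factor $\log(2N\bar m)$. Theorem~\ref{thm:rec} is nearly optimal over the class of fusion frames with given coherence, but a particular fusion frame may allow fewer measurements. We also do not know whether $\omega_k$ can always be replaced by $1+\lambda^2k$; the two are comparable when $\lambda^2k$ is at least a fixed positive power of $k$.

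\end{document}
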